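\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}

\title{Projective embeddings of the twistor spaces of Joyce metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\set}{\,|\,}
\newcommand{\I}{\mathrm{i}}
\newcommand{\proofend}{\hfill$\square$\par\vspace{2mm}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{definition}[prop]{Definition}

\begin{document}

\begin{abstract}
We determine all Joyce metrics on $\mathscr H^2\times T^2$ whose twistor spaces embed holomorphically in a projective space. The metric may come from any non-degenerate solution of Joyce's equation, and no compactification is assumed.
Whenever an embedding exists, we write one down in Joyce's coordinates; its image is open in an intersection of two quadrics in a rank-4 vector bundle over $\mathbf{CP}^1$.
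For Joyce metrics on $n\mathbf{CP}^2$, we characterize the open subsets of the twistor space on which a projective model can be biholomorphic, and we find the largest open subset of $n\mathbf{CP}^2$ whose twistor space embeds in a projective space.
These results give sharp forms of a theorem of Honda.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{J95}, D.\,Joyce attached a $T^2$-invariant self-dual metric on $\mathscr H^2\times T^2$ to each non-degenerate solution $\phi$ of a linear differential equation on the hyperbolic plane. Let $Z^{\circ}$ be its twistor space.
For special solutions the conformal class extends to $n\mathbf{CP}^2$, and then $Z^{\circ}$ is open in a compact twistor space $Z$, which is not projective if $n\ge 2$ \cite{Hi81}.
For these solutions N.\,Honda \cite[Theorem 2.8]{Hon08-2} constructed a bimeromorphic map from $Z$ to a projective 3-fold which is biholomorphic on the union $U$ of the 2-dimensional $(\mathbf C^*)^2$-orbits.
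As a consequence he embedded $Z^{\circ}$ in a rank-4 vector bundle over $\mathbf{CP}^1$.
This leaves two questions:
\begin{itemize}
\item
For which solutions $\phi$ can $Z^{\circ}$ be embedded in a projective space?
\item
When the metric extends to $n\mathbf{CP}^2$, how far can $U$ and $Z^{\circ}$ be enlarged?
\end{itemize}
In this paper we answer both.

The answer to the first question is Theorem \ref{thm-1}.
An embedding exists if and only if $\phi$ is a finite combination of Joyce's basic solutions, its boundary values $v_1,\dots,v_k$ lie in $\mathbf Z^2$, and no two of the numbers $\det(v_i,v_j)$, $i<j$, have opposite signs.
The vectors may be non-primitive, parallel or zero.
In all these cases $Z^{\circ}$ is open in a 3-fold defined by two quadratic equations of the shape found by Honda.
The embedding is given by a closed formula, which also displays all twistor lines.
An immersion in a projective space exists exactly when $\phi$ is a finite combination with rational $v_i$.

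The second question concerns the cycle $C$ of $2(n+2)$ rational curves in $Z$ which lies over the $T^2$-invariant spheres.
Theorem \ref{thm-2} says that a connected open subset containing a twistor line embeds in a projective space if and only if certain explicit cones, one for each component of $C$ meeting the subset, have a common point.
In particular $U$ can always be enlarged to $Z\backslash C$.
The outcome depends on the number $r$ of invariant spheres of self-intersection one, which is at least $2$ for $n\ge2$ (Theorem \ref{thm-3}).
If $r\ge3$, then $\mathscr H^2\times T^2$ is the largest open subset of $n\mathbf{CP}^2$ whose twistor space embeds in a projective space.
If $r=2$, the largest one is obtained by adding these two spheres with their fixed points removed.
If $r\ge4$, there are exactly $2r$ maximal embeddable connected open subsets of $Z$ containing a twistor line, and we list them.
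For $r=2,3$ the maximal subsets of $Z$ are determined by finitely many linear inequalities, but we do not give their list in closed form.

We mention the relation to other work.
A.\,Fujiki \cite{F00} determined the orbit structure of $Z$, and Section 3 rests on his results.
Biholomorphic models for $n=4$ were constructed in \cite{Hon06-1}.
Donaldson and Fine \cite{DF06} described germs of toric twistor spaces by holomorphic data on a twistor line.
Wright classified the compact toric self-dual orbifolds of positive Euler characteristic by meromorphic data \cite{W08} and realized them as quaternionic quotients \cite{W09}.
His data are products of the functions $e_t^+/e_t^-$ below, restricted to one line.
These works of Donaldson--Fine and Wright are not concerned with the existence of projective embeddings.
Among our tools, the counting argument in Prop.\,\ref{prop-lin} goes back to Siegel and Andreotti \cite{A63}, and the cones in Section 3 are modeled on the orbit cones of Berchtold and Hausen \cite{BH06}.
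Extension of meromorphic functions from a neighborhood of a rational curve was considered by Verbitsky \cite{V12}; we give an independent proof of the case we need.

{\bf Notations.}
An {\em embedding} is an injective holomorphic immersion; its image need not be closed.
We write $T^2=\mathbf R^2/2\pi\mathbf Z^2$ with coordinate $\theta$, and regard vectors in $\mathbf C^2$ as complex vector fields on $T^2$.
The standard bilinear pairing is $\langle\ ,\ \rangle$.
We put $\I=\sqrt{-1}$ and $x_+=\max(x,0)$.
On a twistor space, $F$ is the natural square root of $K^{-1}$, and twistor lines are always the real ones.
Line bundles are written additively.

\section{Algebraic construction of the twistor spaces of $\mathscr H^2\times T^2$}
First we recall the metrics of \cite{J95}.
Let $\mathscr H^2=\{z=\eta+\I\rho\set\rho>0\}$, and let $\phi_1,\phi_2:\mathscr H^2\to\mathbf R^2$ be smooth, everywhere linearly independent, and subject to
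$$
\partial_\rho\phi_1+\partial_\eta\phi_2=\phi_1/\rho,\qquad \partial_\eta\phi_1=\partial_\rho\phi_2 .
$$
The associated {\em Joyce metric} on $\mathscr H^2\times T^2$ is
$$
g=\frac{d\rho^2+d\eta^2}{\rho^2}+\frac{\det(\phi_1,d\theta)^2+\det(\phi_2,d\theta)^2}{\det(\phi_1,\phi_2)^2}.
$$
Thus $\rho\partial_\rho,\rho\partial_\eta,\phi_1,\phi_2$ is an orthonormal frame.
Putting $\phi=\phi_2+\I\phi_1$ and $A=2\rho\,\partial_z$, the equation becomes $A\phi=(\phi-\ol\phi)/2\I$.
The planes spanned by $\zeta A-\ol\phi$ and $\ol A+\zeta\phi$, where $\zeta\in\mathbf{CP}^1$, form one of the two families of isotropic planes of $g$.
We take the orientation for which this family is the twistor bundle, so that $Z^{\circ}=\mathscr H^2\times T^2\times\mathbf{CP}^1$, with real structure $\zeta\mapsto-1/\ol\zeta$.

\begin{prop}
The metric $g$ is self-dual for this orientation. On $\{\zeta\ne\infty\}$ the bundle $T^{0,1}Z^{\circ}$ is spanned by $\partial_{\ol\zeta}$ and
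$$
P_1=\zeta A-\ol\phi+\tfrac{\I}{2}(1-\zeta^2)\partial_\zeta,\qquad
P_2=\ol A+\zeta\phi-\tfrac{\I}{2}\zeta(1-\zeta^2)\partial_\zeta .
$$
\end{prop}

\noindent Proof.
Using $[A,\ol A]=-\I(A+\ol A)$ and Joyce's equation, we compute
$$
[P_1,P_2]=-\tfrac{\I}{2}(1+\zeta^2)P_1-\I\zeta P_2 .
$$
For the almost complex structure of \cite{AHS78}, $T^{0,1}$ is spanned by $\partial_{\ol\zeta}$ and fields $P_a+\delta_a\partial_\zeta$ $(a=1,2)$, which are horizontal modulo $\partial_{\ol\zeta}$.
As the Levi-Civita connection is torsion-free, the bracket of these two fields projects into the isotropic plane.
So does $[P_1,P_2]$.
The difference of the two projections is $\delta_1\phi-\delta_2A$, which lies in the plane only if $\delta_1=\delta_2=0$.
Hence $T^{0,1}$ is as claimed, and it is involutive.
\proofend

Next we introduce some functions on $Z^{\circ}$.
For $t\in\mathbf R$ let $a_t$ be the square root of $z-t$ in the first quadrant, and let $a_\infty=\I$. Put
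$$
\zeta_t=a_t/\ol a_t,\qquad e_t^{\pm}=a_t\mp\zeta\,\ol a_t,\qquad
\lambda=\frac{z-\zeta^2\,\ol z}{1-\zeta^2}.
$$
So $\zeta_t=(z-t)/|z-t|$ and $\zeta_\infty=-1$. These are Joyce's basic scalar solutions. They are linearly independent, as their boundary values on the real axis show.
Reading $\lambda-t$ as $-1$ when $t=\infty$, direct computation gives
\begin{gather}
e_t^+e_t^-=(1-\zeta^2)(\lambda-t),\label{prod}\\
P_1\log e_t^{\pm}=-\tfrac{\I}{2}(\zeta\pm\ol\zeta_t),\qquad
P_2\log e_t^{\pm}=\tfrac{\I}{2}\zeta(\zeta\pm\zeta_t),\label{der1}\\
P_1\log(1-\zeta^2)=-\I\zeta,\qquad P_2\log(1-\zeta^2)=\I\zeta^2.\label{der2}
\end{gather}
It follows that $\lambda:Z^{\circ}\to\mathbf{CP}^1$ is holomorphic.
It is a submersion: its restriction to a twistor line is ramified only at $\zeta=0,\infty$, where $\lambda=z,\ol z$.
A fiber over a non-real point is given by $\zeta^2=(\lambda-z)/(\lambda-\ol z)$, and is the product of a disk and $T^2$.
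The fiber over $t\in\mathbf R\cup\{\infty\}$ has two components $S_t^{\pm}=\{e_t^{\pm}=0\}$, each of which meets every twistor line transversally at one point.

We call a non-zero meromorphic function $f$ on $Z^{\circ}$ an {\em eigenfunction of weight} $u\in\mathbf Z^2$ if $e^{\I\langle u,\theta\rangle}f$ is independent of $\theta$.

\begin{lemma}\label{lemma-eigen}
If there is an eigenfunction of weight $u$, then $\langle u,\phi\rangle=\frac12\sum_t l_t\zeta_t$, where the sum is finite, the $l_t$ are integers, and $\sum l_t$ is even.
Eigenfunctions of weight $0$ are rational functions of $\lambda$.
\end{lemma}

\noindent Proof.
No non-zero combination of $\phi$ and $\ol\phi$ lies in the span of $P_1,P_2,\partial_{\ol\zeta}$.
So the holomorphic vector fields generated by $T^2$ are independent everywhere (at $\zeta=\infty$ by reality), and they span the kernel of $d\lambda$.
Hence the divisor of an eigenfunction $f$ consists of components of fibers of $\lambda$.
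These are finite in number, since all of them meet a fixed twistor line.
After multiplying $f$ by a rational function of $\lambda$, the divisor is $\sum(p_tS_t^++q_tS_t^-)$.
Restricting to twistor lines, we obtain $\sum(p_t+q_t)=0$ and
$$
f=c(z)\,e^{-\I\langle u,\theta\rangle}\prod_t(e_t^+)^{p_t}(e_t^-)^{q_t}
$$
for a smooth function $c$ without zeros.
By \eqref{der1}, the equation $P_1f=0$ reads
$$
\zeta A\log c+\I\langle u,\ol\phi\rangle-\tfrac{\I}{2}\sum(p_t-q_t)\ol\zeta_t=0 .
$$
This gives the first claim with $l_t=p_t-q_t$, and $Ac=0$.
Then $P_2f=0$ gives $\ol Ac=0$, so $c$ is constant.
If $u=0$, then $p_t=q_t$ for all $t$, and the second claim follows from \eqref{prod}.
\proofend

\begin{definition}
{\em
(i) We say that $\phi$ is of {\em finite type} if
$$
\phi=\frac12\sum_{\alpha=1}^kw_\alpha\,\zeta_{\lambda_\alpha},\qquad
-\infty<\lambda_1<\dots<\lambda_k\le+\infty,\quad w_\alpha\in\mathbf R^2\backslash\{0\}.
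$$
Its boundary value is the step function $v(t)=\frac12\sum w_\alpha\,{\rm sgn}(t-\lambda_\alpha)$.
For $1\le i\le k$ let $v_i$ be the value of $v$ on $(\lambda_{i-1},\lambda_i)$, where $\lambda_0=-\infty$. We extend the sequence by $v_{i+k}=-v_i$, so that $w_\alpha=v_{\alpha+1}-v_\alpha$.

(ii) We say that such a $\phi$ is {\em monotone} if the numbers $\det(v_i,v_j)$, $1\le i<j\le k$, are all $\ge0$ or all $\le0$.
}
\end{definition}

The $v_i$ span $\mathbf R^2$, because $\phi_1$ and $\phi_2$ are independent.
If $\phi$ is monotone, the same inequality holds whenever $i\le j\le i+k$, and we obtain the following property:
\begin{equation}\label{half}
\text{for each $i$, some non-zero linear form is $\ge0$ on $v_i,v_{i+1},\dots,v_{i+k}$.}
\end{equation}
Indeed one can take $\pm\det(v_{i'},\cdot)$, where $v_{i'}$ is the first non-zero vector in this list.

Suppose now that $\phi$ is of finite type and all $v_i\in\mathbf Z^2$.
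For $u\in\mathbf Z^2$, the number $m(u)=\frac12\sum|\langle u,w_\alpha\rangle|$ is an integer, since $\sum w_\alpha=-2v_1$. We define
\begin{equation}\label{xi}
\xi_u=\frac{e^{-\I\langle u,\theta\rangle}}{(1-\zeta^2)^{m(u)}}
\prod_{\alpha=1}^k(e_{\lambda_\alpha}^+)^{\langle u,w_\alpha\rangle_+}\,(e_{\lambda_\alpha}^-)^{\langle -u,w_\alpha\rangle_+}.
\end{equation}
By \eqref{der1} and \eqref{der2}, $P_1\xi_u=P_2\xi_u=0$, so $\xi_u$ is an eigenfunction of weight $u$.
It is finite where $\lambda\neq\infty$, and $\xi_u/\lambda^{m(u)}$ is finite where $\lambda\neq0$.
Thus it is a holomorphic section of $\lambda^*\mathscr O(m(u))$.
The sections $\xi_u$ and $\xi_{-u}$ have no common zero.

Choose any basis $u,u'$ of $\mathbf Z^2$.
Let $X^{\circ}$ be the 3-fold in the total space of $\mathscr O(m(u))^{\oplus2}\oplus\mathscr O(m(u'))^{\oplus2}\to\mathbf{CP}^1$ defined by
\begin{equation}\label{model}
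x_1x_2=\prod_{\alpha=1}^k(\lambda-\lambda_\alpha)^{|\langle u,w_\alpha\rangle|},\qquad
x_3x_4=\prod_{\alpha=1}^k(\lambda-\lambda_\alpha)^{|\langle u',w_\alpha\rangle|}.
\end{equation}
By \eqref{prod} we have a holomorphic map
$$
\Phi=(\xi_u,\xi_{-u},\xi_{u'},\xi_{-u'};\lambda):Z^{\circ}\lra X^{\circ}.
$$

\begin{prop}\label{prop-inj}
The map $\Phi$ is locally biholomorphic. It is injective if and only if $\phi$ is monotone.
\end{prop}

\noindent Proof.
At a point of the image, one of $x_1,x_2$ and one of $x_3,x_4$ are non-zero.
Together with a coordinate on $\mathbf{CP}^1$, these two form local coordinates on $X^{\circ}$.
Their pull-backs have independent weights, so their differentials are independent on $\ker d\lambda$.
This proves the first claim.

If a local biholomorphism identifies two points, it identifies two disjoint open sets.
So $\Phi$ is injective if and only if it is injective on each fiber with $\lambda$ non-real.
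Such a fiber is mapped equivariantly to $(\mathbf C^*)^2$, on which $T^2$ acts freely.
Dividing by $T^2$, we have to decide the injectivity of the local diffeomorphism
$$
G=\sum_\alpha w_\alpha\,h(\lambda_\alpha),\qquad
h(t)=\log\left|\frac{\zeta-\zeta_t}{\zeta+\zeta_t}\right|,
$$
from $\Sigma=\{(z,\zeta)\set\lambda=\text{const}\}$ to $\mathbf R^2$; indeed $\langle u,G\rangle=\log|\xi_u/\xi_{-u}|$, and likewise for $u'$.
The real structure changes $(\lambda,G)$ into $(\ol\lambda,-G)$.
An increasing real affine transformation applied to $z$, $\lambda$ and the $\lambda_\alpha$ changes neither $G$ nor the $v_i$.
Hence we may suppose $\lambda=\I$.

Put $s=s_1+\I s_2=\zeta(\I-\ol z)$. The equation of $\Sigma$ is $s^2=(\I-z)(\I-\ol z)$, that is,
$$
\eta=-s_1s_2,\qquad\rho^2=(1+s_1^2)(1-s_2^2).
$$
So $y=(s_2,-s_1)/\sqrt{1+s_1^2}$ identifies $\Sigma$ with the open unit disk, and
$$
|z-t|^2=(1+s_1^2)(1+t^2)-(s_2-ts_1)^2 .
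$$
From the identities
\begin{equation}\label{dzeta}
\partial_t\zeta_t=\frac{\I\rho(z-t)}{|z-t|^3},\qquad
\zeta^2-\zeta_t^2=\frac{-2\I\rho(\lambda-t)}{(\lambda-\ol z)(\ol z-t)}
\end{equation}
we obtain
$$
h'(t)={\rm Re}\,\frac{s}{(\I-t)|z-t|}=\frac{s_2-ts_1}{(1+t^2)|z-t|}.
$$
Since $h(+\infty)=-h(-\infty)$ and $v_{k+1}=-v_1$, summation by parts gives $G=-\int v(t)h'(t)\,dt$.
Substitute $t=\tan\vartheta$, and extend $\tilde v(\vartheta)=v(\tan\vartheta)$ from $(-\pi/2,\pi/2)$ by $\tilde v(\vartheta+\pi)=-\tilde v(\vartheta)$. The result is
\begin{equation}\label{int}
G(y)=-\int_J\tilde v(\vartheta)\,\chi(y_1\cos\vartheta+y_2\sin\vartheta)\,d\vartheta,\qquad
\chi(b)=\frac{b}{\sqrt{1-b^2}}.
\end{equation}
The integrand has period $\pi$, so $J$ can be any interval of length $\pi$.

Suppose that $\phi$ is monotone and $y\ne y'$.
Take for $J$ an interval of length $\pi$ on which $\langle y-y',(\cos\vartheta,\sin\vartheta)\rangle>0$.
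As $\chi$ is strictly increasing, $G(y')-G(y)$ is the integral of $\tilde v$ over $J$ against a positive function.
The values of $\tilde v$ on $J$ are $v_i,\dots,v_{i+k-1}$ and possibly $v_{i+k}$, for some $i$, and they span $\mathbf R^2$.
So the linear form in \eqref{half} is positive on $G(y')-G(y)$, and $G$ is injective.

Conversely suppose that $G$ is injective.
Take $-\pi/2<\vartheta_1<\dots<\vartheta_k<\pi/2$ with $\tan\vartheta_i\in(\lambda_{i-1},\lambda_i)$.
As $y$ tends to the boundary along the radius of angle $\vartheta_i$, \eqref{int} gives $G(y)=-c\,v_i+O(1)$ with $c\to+\infty$.
Let $i<j$ and $\det(v_i,v_j)\ne0$.
The radii of angles $\vartheta_i,\vartheta_j,\vartheta_i+\pi$ are mapped to three simple arcs which meet only at $G(0)=0$ and go to infinity in the directions $-v_i,-v_j,v_i$.
Their cyclic order at $0$ equals the cyclic order of the points where they first reach a large circle.
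Therefore $\det(v_i,v_j)$ has the sign of the Jacobian of $G$, and $\phi$ is monotone.
\proofend

To see that there are no further cases, we must compare an arbitrary immersion with the $T^2$-action.
Let $V$ be a connected open subset of a twistor space which contains a twistor line $L$, and let $H$ be a line bundle on $V$ of degree $d$ on $L$.
The normal bundle of $L$ is $\mathscr O(1)^{\oplus2}$. Filtering sections by their order along $L$, we get
\begin{equation}\label{bound}
\dim H^0(V,H)\le\sum_{0\le j\le d}(j+1)(d-j+1)=\frac{d^3}{6}+O(d^2)\qquad(d\to\infty).
\end{equation}
In particular, holomorphic functions on $V$ are constant.

\begin{prop}\label{prop-lin}
Let $\iota:Z^{\circ}\to\mathbf{CP}^N$ be a holomorphic immersion and $H=\iota^*\mathscr O(1)$.
Then $W=H^0(Z^{\circ},H)$ has a finite basis whose ratios are eigenfunctions.
\end{prop}

\noindent Proof.
Let $X$ be the Zariski closure of the image and $\bigoplus R_m$ its homogeneous coordinate ring.
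Let $f_1,\dots,f_l$ be meromorphic functions on $Z^{\circ}$ which are linearly independent over $\mathbf C(X)$, and let $P$ be the sum of their polar divisors.
Then $\bigoplus_af_aR_m\subset H^0(Z^{\circ},mH+P)$.
Letting $m\to\infty$ in \eqref{bound}, we find $\dim X=3$ and $l\le d^3$, where $d$ is the degree of $H$ on a twistor line.
So the field of meromorphic functions on $Z^{\circ}$ is a finite extension of $\mathbf C(X)$.

Let $Y$ be the normalization of $X$ in this field.
Since $Z^{\circ}$ is normal, $\iota$ lifts to an immersion $\tilde\iota:Z^{\circ}\to Y$.
Since $Y$ is 3-dimensional and locally irreducible, $\tilde\iota$ is locally biholomorphic.
Resolving the singularities, which lie outside the image, we may suppose that $Y$ is a projective manifold.
The cotangent bundle of $Z^{\circ}$ has no non-zero section over a twistor line.
Hence $Y$ has no non-zero holomorphic 1-form, and ${\rm Pic}\,Y$ is finitely generated.

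Each $\tau\in T^2$ acts on $\mathbf C(Y)$, and so defines a birational self-map $\tau_Y$ of $Y$ with $\tau_Y\circ\tilde\iota=\tilde\iota\circ\tau$.
This identity shows that $\tau_Y$ is regular on $\tilde\iota(Z^{\circ})$.
Therefore $T^2$ preserves the finitely generated group $\Gamma=\tilde\iota^*{\rm Pic}\,Y\subset{\rm Pic}\,Z^{\circ}$, which contains $H$.
Being divisible, $T^2$ acts trivially on each finite group $\Gamma/m\Gamma$, and hence on $\Gamma$.
Thus $\tau^*H\simeq H$, by an isomorphism unique up to a constant.

The space $W$ is finite-dimensional by \eqref{bound}, and we obtain a homomorphism $T^2\to PGL(W)$ for which the map associated to $|W|$ is equivariant.
It is continuous, because the image of the latter map contains a projective frame.
A compact connected abelian subgroup of $PGL(W)$ is diagonalizable, and the claim follows.
\proofend

We can now answer the first question.

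\begin{thm}\label{thm-1}
Let $Z^{\circ}$ be the twistor space of an arbitrary Joyce metric on $\mathscr H^2\times T^2$.

(i) $Z^{\circ}$ admits a holomorphic immersion in a projective space if and only if $\phi$ is of finite type and all $v_i\in\mathbf Q^2$.

(ii) $Z^{\circ}$ admits an embedding in a projective space if and only if $\phi$ is of finite type, all $v_i\in\mathbf Z^2$, and $\phi$ is monotone.
In this case, for any basis $u,u'$ of $\mathbf Z^2$, the map $\Phi$ is biholomorphic onto an open subset of the quasi-projective 3-fold \eqref{model}.
\end{thm}

\noindent Proof.
The sufficiency in (ii) is Prop.\,\ref{prop-inj}.
If all $v_i$ are rational, choose $m>0$ in $\mathbf Z$ with all $mv_i\in\mathbf Z^2$.
The map $\theta\mapsto m\theta$ makes $Z^{\circ}$ a covering of the twistor space associated to $m\phi$, so the sufficiency in (i) follows from the same proposition.

Conversely let $\iota$ be an immersion, and let $\Lambda\subset\mathbf Z^2$ be the group of weights of eigenfunctions.
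By Prop.\,\ref{prop-lin}, $\iota\circ\tau=\iota$ for every $\tau\in T^2$ annihilated by $\Lambda$.
As $T^2$ acts freely, $\Lambda$ has rank two, and $\Lambda=\mathbf Z^2$ if $\iota$ is injective.
By Lemma \ref{lemma-eigen}, $\phi$ is of finite type and $\langle u,v_i\rangle=\frac12\sum\pm l_t\in\mathbf Z$ for $u\in\Lambda$.
This gives the rationality in (i) and the integrality in (ii).

Finally let $\iota$ be injective.
By Lemma \ref{lemma-eigen}, every eigenfunction is a Laurent monomial in $\xi_u,\xi_{u'}$ times a rational function of $\lambda$.
So $\iota$ is the composition of $\Phi$ and a rational map.
Hence $\Phi$ cannot identify two disjoint open sets, and $\phi$ is monotone by Prop.\,\ref{prop-inj}.
\proofend

The twistor lines in $X^{\circ}$ are obtained by fixing $(z,\theta)$ in \eqref{xi}.
For the metrics extending to $n\mathbf{CP}^2$, Honda's equations are, up to normalization, the case of \eqref{model} in which $u$ and $u'$ each annihilate one of the $v_i$.

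We add two remarks on monotonicity. Both use the formula
\begin{equation}\label{phi}
\phi(z)=-\frac{\I\rho}{2}\int_{\mathbf R}v(t)\,\frac{z-t}{|z-t|^3}\,dt,
\end{equation}
which follows from \eqref{dzeta}.
First, every monotone sequence spanning $\mathbf R^2$ does define a metric.
Indeed a non-trivial real combination of $\phi_1(z)$ and $\phi_2(z)$ equals $\int v(t)\ell(t)|z-t|^{-3}dt$ for a non-zero real polynomial $\ell$ of degree $\le1$, and this is non-zero by \eqref{half}.

Second, monotonicity is not automatic.
Let $v$ equal $(1,0)$, $(-5,-5)$, $(0,1)$ on the intervals $[0,1]$, $[2,3]$, $[4,5]$ respectively, and $0$ elsewhere. This is not monotone.
Let $\mu_j$ and $t_j$ $(j=1,2,3)$ be the masses and barycenters of these intervals for the measure $|z-t|^{-3}dt$.
If a real vector $(a,b)\ne0$ annihilates $\phi(z)$, then \eqref{phi} gives
$$
a\mu_1=5(a+b)\mu_2\,\frac{t_3-t_2}{t_3-t_1},\qquad
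b\mu_3=5(a+b)\mu_2\,\frac{t_2-t_1}{t_3-t_1}.
$$
So we may normalize $a+b=1$, and then $0<a,b<1$.
Both fractions exceed $1/5$, whence $\mu_1>\mu_2$ and $\mu_3>\mu_2$.
This is impossible, since the mass of a unit interval decreases with the distance of its midpoint from $\eta$.
Thus we have a Joyce metric with integral $v_i$ whose twistor space can be immersed, but not embedded, in a projective space.

\section{Projective open subsets of the twistor spaces of $n\mathbf{CP}^2$}
In this section $\pi:Z\to n\mathbf{CP}^2$ is the twistor space of a Joyce metric, and $k=n+2$.
We suppose $n\ge2$, since otherwise $Z$ is projective.
Indices are taken modulo $2k$.
The complement of $\mathscr H^2\times T^2$ is a cycle of $k$ invariant spheres $B_j=B_{j+k}$, and the isotropy circle of $B_j$ is generated by $v_j\in\mathbf Z^2$.
After a change of basis, the $v_j$ go once around the origin, with $\det(v_j,v_{j+1})=1$ and $v_{j+k}=-v_j$.
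As before $w_j=v_{j+1}-v_j$.
We have
$$
v_{j-1}+v_{j+1}=b_jv_j,
$$
where $b_j\ge1$ is the self-intersection number of $B_j$.
We use the following results of Fujiki \cite{F00}; see also \cite[Prop.\,2.1]{Hon08-1} and \cite[\S2]{Hon08-2}.

\begin{prop}
(i) $Z$ is Moishezon, and the $T^2$-invariant sections of $F$ define a pencil.
(ii) Its base locus is a cycle $C=C_1\cup\dots\cup C_{2k}$ of smooth rational curves, with $\ol C_j=C_{j+k}$ and $\pi(C_j)=B_j$.
(iii) Its smooth members are toric surfaces with boundary $C$, where $C_j$ corresponds to the ray $\mathbf R_+v_j$.
(iv) Its singular members are $D_j+D_{j+k}$, $1\le j\le k$. Each $D_j$ is a smooth toric surface with boundary $L_j\cup C_{j+1}\cup\dots\cup C_{j+k}$, where $L_j=D_j\cap D_{j+k}$ is the twistor line through the node $q_j=C_j\cap C_{j+1}$.
\end{prop}

Honda's open set is $U=Z\backslash(C\cup L_1\cup\dots\cup L_k)$.
Fix a smooth member $S$.
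Any other member cuts out the anticanonical divisor $C$ on $S$, so
\begin{equation}\label{restr}
D_j|_S=C_{j+1}+\dots+C_{j+k}.
\end{equation}
As $Z$ is simply connected and Moishezon, ${\rm Pic}\,Z$ injects into $H^2(Z,\mathbf Z)\simeq\mathbf Z^{k-1}$.
Let $e_j$ be a section defining $D_j$. For $a\in\mathbf Z_{\ge0}^{2k}$ we call $e^a=\prod e_j^{a_j}$ a {\em monomial}.
We call $a\in\mathbf R^{2k}$ a {\em relation} if $\sum a_jD_j=0$ in $H^2(Z,\mathbf R)$.
As in \cite[Prop.\,2.5]{Hon08-1}, relations are found by restricting to $S$.

\begin{lemma}\label{lemma-rel}
A vector $a$ is a relation if and only if $\sum a_j=0$ and there is $u\in\mathbf R^2$ with $a_j-a_{j+k}=\langle u,w_j\rangle$ for all $j$.
In this case $\sum_{j=i-k}^{i-1}a_j=\langle u,v_i\rangle$.
For each $i$, the classes $D_{i+1},\dots,D_{i+k-1}$ form a basis of $H^2(Z,\mathbf R)$, and every $D_j$ is an integral combination of them.
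\end{lemma}

\noindent Proof.
The space $H_2(Z,\mathbf R)$ is spanned by the $C_j$ and $L_1$, and in the toric surface $D_1$ the curve $L_1$ is homologous to a combination of the $C_j$.
So restriction from $H^2(Z,\mathbf R)$ to $H^2(S,\mathbf R)$ is injective.
By \eqref{restr}, the coefficient of $C_i$ in $\sum a_jD_j|_S$ is $c_i=\sum_{j=i-k}^{i-1}a_j$.
Hence $a$ is a relation if and only if $c_i=\langle u,v_i\rangle$ for some $u$ and all $i$.
Since $c_{i+1}-c_i=a_i-a_{i+k}$ and $c_i+c_{i+k}=\sum a_j$, this is the stated condition.

In a relation, $a_{i-k},\dots,a_i$ can be prescribed arbitrarily.
They determine $c_i$ and $c_{i+1}$, hence $u$, hence the other coefficients, and integral data give an integral relation.
This proves the last claim.
\proofend

Taking $\langle u,\cdot\rangle=\det(v_i,\cdot)$, we obtain in particular
\begin{equation}\label{basic}
\sum_{j=i}^{i+k-1}\det(v_i,w_j)\,D_j=0,
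\end{equation}
where the first coefficient is $1$ and the last is $-1$.

\begin{definition}
{\em
We define open convex cones in $H^2(Z,\mathbf R)$ by
$$
K_i=\sum_{j=i}^{i+k-1}\mathbf R_{>0}D_j,\qquad
K_i'=\sum_{j=i+1}^{i+k-1}\mathbf R_{>0}D_j,\qquad
K_i''=\sum_{j\ne i,\,i+k}\mathbf R_{>0}D_j .
$$
A subset $I\subset\mathbf Z/2k$ is {\em admissible} if it is empty or $\bigcap_{i\in I}K_i\ne\emptyset$.
We put $Z_I=Z\backslash\bigcup_{i\notin I}C_i$.
}
\end{definition}

By Lemma \ref{lemma-rel}, admissibility is the solvability of an explicit finite system of linear inequalities. It depends only on the $T^2$-action.

\begin{lemma}\label{lemma-node}
$K_i\cap K_{i+1}=K_i'$.
\end{lemma}

\noindent Proof.
The cone $K_i'$ is open and lies in the closures of $K_i$ and $K_{i+1}$, so it lies in both.
Conversely let $H=\sum_{j=i}^{i+k-1}a_jD_j=\sum_{j=i+1}^{i+k}a_j'D_j$ with positive coefficients.
By \eqref{basic} for $i$ and $i+1$, the coefficient of $D_j$ in $H$, with respect to the basis $D_{i+1},\dots,D_{i+k-1}$, is
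$$
a_j-a_i\det(v_i,w_j)=a_j'+a_{i+k}'\det(v_{i+1},w_j).
$$
If this is $\le0$, then $\det(v_i,w_j)>0>\det(v_{i+1},w_j)$, so $w_j$ is a positive combination of $v_i$ and $v_{i+1}$.
As $i<j<i+k$, this gives $\det(v_j,w_j)<0$. But $\det(v_j,w_j)=1$.
\proofend

The next two lemmas relate these cones to linear systems.

\begin{lemma}\label{lemma-suff}
Let $\sigma\in H^0(Z,H)$ be a monomial divisible by $e_{i+1}\cdots e_{i+k-1}$.
Then for all large $m$, the map associated to $|mH|$ embeds $\{\sigma\neq0\}$.
\end{lemma}

\noindent Proof.
Let $U_i=Z\backslash(D_{i+1}\cup\dots\cup D_{i+k-1})$, and let $s\in H^0(Z,F)$ define $S$.
By Lemma \ref{lemma-rel} there are Laurent monomials $\mu,\mu'$ in $e_{i+1},\dots,e_{i+k-1}$ such that
$$
x=e_i/\mu,\qquad x'=e_{i+k}/\mu',\qquad x''=s/(\mu\mu')
$$
are meromorphic functions on $Z$. They are holomorphic on $U_i$, and each is an eigenvector of $(\mathbf C^*)^2$.
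By \eqref{restr}, $x$ and $x'$ restrict to the toric coordinates of $S$ at $q_i$.
So $(x,x',x'')$ are local coordinates on $Z$ at $q_i$.
The weight of $x''$ is that of $xx'$, so some $\mathbf C^*$-subgroup has positive weights on all three.

Now $U_i$ is the union of the affine toric charts centered at $q_i$ of the smooth members and of those $D_j$ which contain $q_i$.
Hence this subgroup contracts every point of $U_i$ to $q_i$.
By equivariance, $(x,x',x'')$ embeds the whole of $U_i$ in $\mathbf C^3$.
Finally $\{\sigma\ne0\}\subset U_i$, and $x\sigma^m,x'\sigma^m,x''\sigma^m$ are holomorphic sections of $mH$ for large $m$.
\proofend

\begin{lemma}\label{lemma-nec}
For any line bundle $H$, the space $H^0(Z,H)$ is spanned by monomials.
If $|H|$ is free at a point $p\in C_i$ and its map is an immersion at $p$, then $H\in K_i$.
\end{lemma}

\noindent Proof.
As ${\rm Pic}\,Z$ is discrete, $T^2$ acts on $|H|$, and $H^0(Z,H)$ has a basis of sections with invariant divisors.
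An invariant prime divisor is a $D_j$ or a smooth member of the pencil, and the latter is defined by a combination of $e_1e_{k+1}$ and $e_2e_{k+2}$.
This proves the first claim.

For the second we may suppose that $p$ is not a node.
A monomial $e^a\in H^0(Z,H)$ is then non-zero at $p$ exactly when $a$ is supported in $[i,i+k-1]$. Let $\mathscr A\ne\emptyset$ be the set of these exponents.
By averaging, it suffices to show that for each $j\in[i,i+k-1]$ some $a\in\mathscr A$ has $a_j>0$.
Suppose that this fails for $j$, and fix $a\in\mathscr A$.

If $a'\in\mathscr A$, then $a'-a$ is an integral multiple of the relation \eqref{basic}.
So the functions $e^{a'}/e^a$ are constant multiples of powers of one function.
Since the map is not constant on $C_i$, some $a'\ne a$ occurs, and therefore $\det(v_i,w_j)=0$.
From $\det(v_j,w_j)=1$ and $\det(v_j,v_i)\le0$ we get $w_j=cv_i$ with $c<0$.

Next let $e^{a'}\in H^0(Z,H)$ vanish at $p$ to order one.
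The vector $u$ of the relation $a'-a$ satisfies $\langle u,v_i\rangle=\sum_{l=i-k}^{i-1}a_l'=1$.
Hence $a_j'-a_{j+k}'=\langle u,w_j\rangle=c<0$.
So $e_{j+k}$ divides $e^{a'}$, and the differential of $e^{a'}/e^a$ at $p$ is conormal to $D_{j+k}$.
Monomials of higher order have zero differential at $p$.
Thus the map has rank at most two at $p$, a contradiction.
\proofend

To treat arbitrary holomorphic maps on open subsets, we need an extension property.

\begin{prop}\label{prop-ext}
Let $V\subset Z$ be a connected open subset containing a twistor line. Then every meromorphic function $f$ on $V$ extends meromorphically to $Z$.
\end{prop}

\noindent Proof.
By \eqref{bound}, any four meromorphic functions on $V$ are algebraically dependent. So $f$ is algebraic over $\mathbf C(Z)$.
Let $B\subset Z$ be a reduced divisor containing the poles of the coefficients of its minimal polynomial and the zeros of the discriminant.
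The roots form a connected finite covering $Y\to Z\backslash B$, and $f$ is a section over $V\backslash B$.
We have to show that $Y$ has degree one.

Write $M=n\mathbf{CP}^2$ and $L_x=\pi^{-1}(x)$.
Let $M_0=\{x\set L_x\subset B\}$, and let $\Delta\supset M_0$ be the image of the set of points where $B$ is singular or tangent to the twistor line.
Both sets are closed and subanalytic.
We have $\dim\Delta\le2$, since ${\rm Sing}\,B$ has real dimension $\le2$ and $\pi|_B$ has rank two at a smooth point of tangency.
We also have $\dim M_0\le1$.
Otherwise $M_0$ contains a real surface whose preimage is generically open in $B$.
A tangent plane of this surface would then be preserved by an open set of the complex structures in $L_x$, whereas only two of them preserve it.

Over $M\backslash\Delta$, the map $Z\backslash B\to M$ is a fiber bundle with connected fibers.
So the sets of sections of $Y$ over $L_x\backslash B$ form a finite covering $\tilde M\to M\backslash\Delta$.
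It is non-empty, since $V$ contains an open set of twistor lines.
Each point of $\Delta\backslash M_0$ lies in a ball $N$ over which $\pi$ has a continuous section avoiding $B$.
Evaluation along this section embeds $\tilde M|_{N\backslash\Delta}$ in a trivial covering.
As $N\backslash\Delta$ is connected, $\tilde M$ is trivial over it.
Hence $\tilde M$ extends to a covering of $M\backslash M_0$, which is simply connected.
So $\tilde M$ has a section, and $Y$ has a section over the complement of $\pi^{-1}(\Delta)$.
Since $\pi^{-1}(\Delta)$ has real codimension $\ge2$, $Y$ remains connected there. Thus its degree is one.
\proofend

\begin{thm}\label{thm-2}
Let $V\subset Z$ be a connected open subset containing a twistor line, and put $I=\{i\set V\cap C_i\ne\emptyset\}$, so that $V\subset Z_I$. The following are equivalent.

(a) $V$ admits a holomorphic immersion in a projective space.

(b) $I$ is admissible.

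(c) There is a bimeromorphic map from $Z$ to a projective 3-fold which is biholomorphic on the Zariski open subset $Z_I$.
\end{thm}

\noindent Proof.
Clearly (c) implies (a).
Assume (a). By Prop.\,\ref{prop-ext}, the immersion extends to a meromorphic map on $Z$, given by a subsystem of some $|H|$ without fixed components.
As $Z$ is smooth, this subsystem is free wherever the map is holomorphic.
So $H\in K_i$ for all $i\in I$ by Lemma \ref{lemma-nec}, and (b) holds.

Assume (b). We first find a line bundle
\begin{equation}\label{good}
H'\in\bigcap_{i\in I}K_i\ \cap\ \bigcap_{l}K_l''.
\end{equation}
Note that $F\in K''_l$ for all $l$, since $(k-1)F=\sum_{j\ne l,l+k}D_j$.
So if $I=\emptyset$ we take $H'=F$.
Otherwise the open cone $\bigcap_{i\in I}K_i$ contains a line bundle.
A suitable multiple has, for each $i\in I$, a monomial section with support exactly $[i,i+k-1]$.
By Lemma \ref{lemma-suff}, a further multiple gives an immersion at general points of each $C_i$, $i\in I$.
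Its movable part $H$ gives the same map, so $H\in\bigcap_{i\in I}K_i$ by Lemma \ref{lemma-nec}.

For each $l$, there are monomials $e^a,e^{a'}\in H^0(Z,H)$ with $a_l=0$ and $a'_{l+k}=0$.
Some convex combination of $a$ and $a'$ has equal entries at $l$ and $l+k$.
Replacing $D_l+D_{l+k}$ by $D_{l+1}+D_{l+k+1}$, we see that $H$ lies in the closure of $K_l''$.
Hence $H'=mH+F$ satisfies \eqref{good} for large $m$.

Now let $p\in Z_I$.
If $p\notin C$, it lies on only one member of the pencil, so for some $l$ it lies on no $D_j$ with $j\ne l,l+k$; we then use $H'\in K_l''$.
If $p\in C_i$ is not a node, then $i\in I$, and we use $H'\in K_i$.
If $p=q_i$, then $i,i+1\in I$, and we use $H'\in K_i'$ from Lemma \ref{lemma-node}.
In each case we obtain a monomial section $\sigma$ of a multiple of $H'$, as in Lemma \ref{lemma-suff}, with $\sigma(p)\ne0$.
Finitely many $\sigma$ suffice, so a single system $|m'H'|$ contains powers of all of them and embeds each $\{\sigma\ne0\}$.
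Each of these sets is the full preimage of an affine chart.
Hence the system embeds $Z_I$, and the normalization of its image gives (c).
\proofend

It remains to work out admissibility.
Call $j$ {\em exceptional} if $b_j=1$, and let $r$ be the number of exceptional spheres $B_j$. So there are $2r$ exceptional indices.
No two are adjacent, for $b_j=b_{j+1}=1$ gives $v_{j+2}=-v_{j-1}$ and $k=3$.
For fixed $l$, the numbers $d_m=\det(v_l,v_m)$ satisfy $d_l=0$, $d_{l\pm1}=\pm1$ and
$d_{m+1}-d_m=(d_m-d_{m-1})+(b_m-2)d_m$. Induction gives
\begin{equation}\label{pos}
\det(v_l,w_j)>0\quad\text{if no exceptional $m$ satisfies $l<m\le j$ or $j<m<l$.}
\end{equation}
Since $d_{l+k}=0$, there is an exceptional index strictly between $l$ and $l+k$ for every $l$. Hence $r\ge2$.

\begin{prop}\label{prop-comb}
Let $i_0<i_1\le i_0+k$.
(i) If $\{i_0,i_1\}$ is admissible, at most one exceptional index lies strictly between $i_0$ and $i_1$.
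(ii) Conversely, if at most one does, the whole interval $[i_0,i_1]$ is admissible.
(iii) If $r=2$, then $F\in K_i$ for every exceptional $i$.
\end{prop}

\noindent Proof.
(i) Subtract the two positive expressions of a class in $K_{i_0}\cap K_{i_1}$.
The vector $u$ of this relation has $\langle u,w_j\rangle>0$ for $i_0\le j<i_1$.
So $\langle u,v_j\rangle$ is strictly increasing on $[i_0,i_1]$.
At an interior exceptional index $m$, the equality $v_m=v_{m-1}+v_{m+1}$ forces $\langle u,v_{m-1}\rangle<0<\langle u,v_{m+1}\rangle$.
This cannot happen at two non-adjacent indices.

(ii) Take positive numbers $N$ and $t_l$ $(i_0<l<i_1)$, and for $i_0\le i<i_1$ put
\begin{align*}
H_i={}&\sum_{j=i+1}^{i_0+k-1}\Big(\sum_{l=i+1}^{\min(j,\,i_1-1)}t_l\det(v_l,w_j)\Big)D_j\\
&+\sum_{j=i_0}^{i-1}\Big(\sum_{l=j+1}^{i}t_l\det(v_l,w_j)\Big)D_{j+k}
+N\sum_{j=i_1}^{i_0+k-1}D_j .
\end{align*}
This is a combination of $D_{i+1},\dots,D_{i+k-1}$, and $H_{i-1}-H_i$ is $t_i$ times the left-hand side of \eqref{basic}.
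So all $H_i$ define the same class.
Let $t_l=1$, except that $t_{l_0}$ is large if there is an interior exceptional index $l_0$.
Consider an inner sum with $j<i_1$.
If $l_0$ is not in its range, all terms are positive by \eqref{pos}.
Otherwise the term $l=l_0$ dominates, and it is positive by \eqref{pos}.
The remaining coefficients are positive for large $N$.
So the class lies in $K_i'=K_i\cap K_{i+1}$ for all $i_0\le i<i_1$.

(iii) Let $l$ be the unique exceptional index strictly between $i$ and $i+k$.
By Lemma \ref{lemma-rel},
$$
\det(v_i,v_l)\,F=\sum_{j=i}^{i+k-1}\det(v_l,w_j)\,D_j .
$$
Here $\det(v_i,v_l)>0$, and the coefficients on the right are positive by \eqref{pos}.
\proofend

Let $E_1,\dots,E_{2r}$ be the exceptional indices in cyclic order.
Call an open subset of $Z$ {\em projective} if it is connected, contains a twistor line, and embeds in a projective space.
By Theorem \ref{thm-2}, each projective subset lies in a maximal one, and the maximal ones are the $Z_I$ with $I$ maximal admissible.
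We arrive at the answer to the second question.

\begin{thm}\label{thm-3}
Let $Z$ be the twistor space of a Joyce metric on $n\mathbf{CP}^2$, $n\ge2$, and put
$$
\Omega_{\max}=\begin{cases}
n\mathbf{CP}^2\backslash\bigcup_{b_j\ge2}B_j&\text{if } r=2,\\
\mathscr H^2\times T^2&\text{if } r\ge3.
\end{cases}
$$

(i) The twistor space of an open subset $\Omega\subset n\mathbf{CP}^2$ embeds in a projective space if and only if $\Omega\subset\Omega_{\max}$. The same holds for holomorphic immersions.
For sufficiently divisible $m$, the system $|mF|$ embeds $\pi^{-1}(\Omega_{\max})\cup(Z\backslash C)$.

(ii) If $r\ge4$, then $Z$ has exactly $2r$ maximal projective subsets, namely the $Z_I$ with $I=[E_s,E_{s+2}]$, $s\in\mathbf Z/2r$.

(iii) If $r=3$, the maximal projective subsets are the six of this form, together with the $Z_I$ for those of $I=\{E_1,E_3,E_5\}$ and $I=\{E_2,E_4,E_6\}$ which are admissible.
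\end{thm}

\noindent Proof.
(i) Suppose that $\pi^{-1}(\Omega)$ admits an immersion and that a component of $\Omega$ meets $B_i$.
Its preimage meets $C_i$ and $C_{i+k}$, so $\{i,i+k\}$ is admissible by Theorem \ref{thm-2}.
The number of exceptional indices strictly between $i$ and $i+k$ is $r-1$ if $i$ is exceptional, and $r$ otherwise.
By Prop.\,\ref{prop-comb} (i), $r=2$ and $i$ is exceptional. Hence $\Omega\subset\Omega_{\max}$.

Conversely let $I=\{E_1,\dots,E_4\}$ if $r=2$, and $I=\emptyset$ if $r\ge3$.
By Prop.\,\ref{prop-comb} (iii), $H'=F$ satisfies \eqref{good}.
So $|mF|$ embeds $Z_I$, which contains $\pi^{-1}(\Omega_{\max})$ and $Z\backslash C$.

(ii), (iii) The intervals $[E_s,E_{s+2}]$ are admissible by Prop.\,\ref{prop-comb} (ii), and none contains another.
Let $I$ be admissible.
If $I$ lies in an interval of length $k$, then Prop.\,\ref{prop-comb} (i), applied to its extreme elements, shows that it lies in some $[E_s,E_{s+2}]$.

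Suppose that $I$ lies in no interval of length $k$.
As $r\ge3$, it contains no pair $\{i,i+k\}$.
Regard $\mathbf Z/2k$ as the vertices of a regular polygon. The center is in the convex hull of $I$, so three elements of $I$ divide the cycle into intervals of length less than $k$.
Each has at most one interior exceptional index, whence $2r\le6$.
So $r=3$, and after renumbering the three elements are $E_1,E_3,E_5$.
An index strictly between $E_1$ and $E_3$ is separated from $E_5$ by $E_3,E_4$ on one side and by $E_6,E_1$ on the other, so it is not in $I$.
The same holds for the other two intervals. Thus $I=\{E_1,E_3,E_5\}$.
\proofend

The additional subsets in (iii) do occur.
Let $n=4$ and $(b_1,\dots,b_6)=(1,3,1,3,1,3)$.
The numbers $\det(v_3,w_j)$, $1\le j\le6$, are $2,1,1,2,-1,1$.
By Lemma \ref{lemma-rel}, the class
$$
4D_1+D_2+2D_3+2D_4+D_5+4D_6\in K_1
$$
is unchanged when all indices are shifted by $4$.
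So $\{1,5,9\}$ is admissible, and by symmetry so is $\{3,7,11\}$.
These twistor spaces therefore have exactly eight maximal projective subsets.

Finally we note two consequences.
An admissible set contains at most two pairs $\{i,i+k\}$, so every projective subset of $Z$ omits at least $n$ whole components of $C$.
Also, the non-projectivity of $Z$ can be detected near a single twistor line: if $x\notin\Omega_{\max}$, for instance if $x$ is any $T^2$-fixed point, then no neighborhood of $\pi^{-1}(x)$ admits a holomorphic immersion in a projective space.

\end{document}
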